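\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Positive Legendrian loops and stable unlinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chantraine--Colin--Dimitroglou Rizell proved that non-vanishing of the linearised Legendrian contact cohomology of a link in a contactisation prevents one component from moving in a positive loop in the complement of the other. We give a short proof. An explicit isotopy shows that such a loop unlinks the two components once they are multiplied by a circle. The theorem then follows from isotopy invariance and the known behaviour of the Chekanov--Eliashberg algebra under this product. No Lagrangian cobordisms, action filtrations or spectral invariants are used.
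\end{abstract}

\maketitle

\section{Introduction}

Eliashberg--Polterovich \cite{EP} related the existence of a partial order on the universal cover of a contactomorphism group to the absence of contractible positive loops. This note concerns positive loops of Legendrian submanifolds.

Let $(P,d\lambda)$ be the completion of a Liouville domain, and let
\[(M,\alpha)=(P\times\R,\,dz+\lambda)\]
be its contactisation. The Reeb flow is the translation $T_a\colon z\mapsto z+a$. All Legendrians below are closed, and they need not be connected. A Legendrian isotopy $\Lambda^s\colon\Lambda\hookrightarrow M$ is \emph{positive} when its Hamiltonian
\[H(s,q):=\alpha\bigl(\partial_s\Lambda^s(q)\bigr)\]
is everywhere positive. We also write $\Lambda^s$ for the image of the embedding. A \emph{positive loop} is a positive isotopy, defined for $s\in[0,1]$, for which the submanifolds $\Lambda^0$ and $\Lambda^1$ agree. It is not required to be contractible.

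\subsection{Previous results}

Colin--Ferrand--Pushkar \cite{CFP} and Chernov--Nemirovski \cite{CN} used generating families to exclude positive loops through the zero-section of a jet-space, and through the fibres of certain unit cotangent bundles. Chantraine--Colin--Dimitroglou Rizell \cite{CCD} found an obstruction that applies in any contactisation, stated below as Theorem \ref{thm:main}. Their proof turns the loop into a Lagrangian concordance and applies the Floer theory for cobordisms of \cite{CDGG}. By wrapping and neck-stretching they show that a spectral invariant increases along the loop, and they reach a contradiction by minimising it over all augmentations.

The persistence methods developed since then by Dimitroglou Rizell--Sullivan \cite{DS1,DS2} and Entov--Polterovich \cite{EnP} offer another way to follow spectral invariants along an isotopy. That route also needs a quantitative form of invariance, which controls the lengths of Reeb chords throughout the isotopy.

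\subsection{Results}

Let $\Lambda,\Lambda'\subset M$ be disjoint Legendrians whose Chekanov--Eliashberg algebras have augmentations $\varepsilon,\varepsilon'$. We denote by $LCC^*_{\varepsilon,\varepsilon'}(\Lambda,\Lambda')$ the linearised complex generated by the Reeb chords from $\Lambda'$ to $\Lambda$; see Section \ref{sec:lch}. Our purpose is to reprove the main obstruction of \cite{CCD}.

\begin{Thm}[{\cite[Theorem 1.8]{CCD}}]\label{thm:main}
Suppose that $LCC^*_{\varepsilon,\varepsilon'}(\Lambda,\Lambda')$ has non-zero cohomology. Then no positive loop in $M\setminus\Lambda'$ contains $\Lambda$. If moreover $\min_\Lambda z>\max_{\Lambda'}z$, then no positive loop in $M$ contains $\Lambda$.
\end{Thm}

We deduce it from a geometric statement whose proof is elementary. Give $T^*S^1$ the coordinates $(x,y)\in\R/2\pi\Z\times\R$, and denote its zero-section by $0_{S^1}$. Then $(M\times T^*S^1,\alpha-y\,dx)$ is the contactisation of the Liouville manifold $P\times T^*S^1$.

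\begin{Thm}\label{thm:unlink}
Suppose that $\Lambda$ lies in a positive loop in $M\setminus\Lambda'$. For every sufficiently large $S$, there is a Legendrian isotopy from $\Lambda\times0_{S^1}$ to $T_{-S}(\Lambda)\times 0_{S^1}$ in the complement of $\Lambda'\times 0_{S^1}$.
\end{Thm}

The isotopy is easy to describe. As $x$ goes around the circle, run the loop forwards very fast, except over one arc where it is rewound. Away from that arc the resulting Legendrian has $y\gg0$, so this part can be lowered past $\Lambda'\times 0_{S^1}$. Then transfer the rewinding to an arc that has already been lowered, and lower the rest.

At the end no Reeb chord goes from $\Lambda'\times0_{S^1}$ to the other component, so the linearised complex is zero. On the other hand, the complex of the product contains that of the original link as a direct summand. This gives Theorem \ref{thm:main}.

\begin{Rem}
Several of the ideas are borrowed. Suspensions of Legendrian loops were studied by Ekholm--K\'alm\'an \cite{EK}. The observation that positivity moves a suspension off $\{y=0\}$ underlies the stable intersection criterion of Eliashberg--Polterovich \cite{EP}, which concerns contractible loops. Proving acyclicity by removing mixed chords is familiar from Ekholm--Etnyre--Sabloff \cite{EESa}. The product formula is due to Dimitroglou Rizell--Golovko \cite{DG}. What is new, to our knowledge, is Theorem \ref{thm:unlink} and its use here.
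\end{Rem}

\subsection{A note about the hypotheses}

The hypotheses of Theorem \ref{thm:main} are those of \cite{CCD}. Coefficients are in $\Z_2$, and augmentations need not be graded. Holomorphic curves enter only through Theorems \ref{thm:inv} and \ref{thm:product}. Both predate \cite{CCD}, and neither statement involves positivity or action.

The article \cite{CCD} also contains separate results on hypertight contact manifolds, on fillable Legendrians and on strong orderability, which we do not reprove. For the fillable case, see also Cant--Hedicke--Kilgore \cite{CHK}.

\section{Legendrian links and their products with a circle}

\subsection{Generalities concerning suspensions}\label{sec:susp}

The \emph{suspension} of a smooth family $\phi_x\colon\Lambda\hookrightarrow M$, $x\in S^1$, of Legendrian embeddings is the map
\[
\Lambda\times S^1\to M\times T^*S^1,\qquad
(q,x)\mapsto\bigl(\phi_x(q),\,x,\,\alpha(\partial_x\phi_x(q))\bigr).
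\]
It is an embedding, and it pulls $\alpha-y\,dx$ back to zero. A smooth homotopy of families thus gives a Legendrian isotopy of suspensions. The constant family has suspension $\Lambda\times0_{S^1}$.

\subsection{Linearised Legendrian contact cohomology}\label{sec:lch}

Let $K=\Lambda\sqcup\Lambda'$ be a chord generic Legendrian link in a contactisation. Its Chekanov--Eliashberg algebra $(\A(K),\partial)$ is the free unital $\Z_2$-algebra on the finitely many Reeb chords of $K$. The differential counts rigid holomorphic discs in $P$ with one positive puncture, for a regular almost complex structure \cite{EES}. By \cite{DR}, one may equivalently count discs in the symplectisation, as is done in \cite{CCD}.

A chord is \emph{mixed} if it has one end on each of $\Lambda$ and $\Lambda'$, and \emph{pure} otherwise. A pair $(\varepsilon,\varepsilon')$ of augmentations of $\Lambda$ and $\Lambda'$ is the same as a unital algebra map $e\colon\A(K)\to\Z_2$ that satisfies $e\circ\partial=0$ and vanishes on the mixed chords.

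Let $C(K)$ be the vector space spanned by the chords from $\Lambda'$ to $\Lambda$. For such a chord $c$, define $\partial^ec$ by keeping the words of $\partial c$ with exactly one mixed letter, and replacing each pure letter $b$ by $e(b)$. The complex $LCC^*_{\varepsilon,\varepsilon'}(\Lambda,\Lambda')$ is the dual of $(C(K),\partial^e)$.

We call the ordered link $(\Lambda,\Lambda')$ \emph{essential} if this complex has non-zero cohomology for some pair of augmentations.

\begin{Thm}[Chekanov \cite{Che}, Ekholm--Etnyre--Sullivan \cite{EES}]\label{thm:inv}
Being essential is independent of the almost complex structure, and is invariant under Legendrian isotopy of the ordered link.
\end{Thm}

This is the usual invariance of the set of linearised homologies of a link. It comes from the stable tame isomorphism of \cite[Theorem 1.1]{EES}, which respects the components on which chords begin and end; see also \cite{Mis} and \cite[Sections 2 and 3]{EESa}. In particular, the notion extends by a small perturbation to links that are not chord generic.

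\subsection{The product formula}

\begin{Thm}[Dimitroglou Rizell--Golovko \cite{DG}]\label{thm:product}
Let $K\subset M$ be a chord generic Legendrian. There is a chord generic Legendrian perturbation $\widetilde K$ of $K\times0_{S^1}$ whose chords consist of two copies $\check c,\hat c$ of each chord $c$ of $K$, both joining the components that correspond to those joined by $c$. For suitable regular almost complex structures on $P$ and $P\times T^*S^1$:
\begin{enumerate}
\item $\partial\check c$ is obtained from $\partial c$ by replacing each letter $b$ by $\check b$;
\item every word of $\partial\hat c$ contains a letter of the form $\hat b$.
\end{enumerate}
\end{Thm}

In other words, $c\mapsto\check c$ is an inclusion of differential algebras, and setting all $\hat c$ equal to zero gives a left inverse. This is the case of the circle in \cite[Theorem 3.1]{DG}, with the two maps written out. Since that article takes Legendrians to be connected and orientable by default, we include a proof without these conventions in Appendix \ref{app}.

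\begin{Cor}\label{cor:product}
If $(\Lambda,\Lambda')$ is essential, then so is $(\Lambda\times0_{S^1},\Lambda'\times0_{S^1})$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{thm:product} to $K=\Lambda\sqcup\Lambda'$, and choose $e$ for which $(C(K),\partial^e)$ is not acyclic. Set $\tilde e(\check c):=e(c)$ and $\tilde e(\hat c):=0$. Then $\tilde e$ vanishes on mixed chords, and $\tilde e\circ\partial=0$ by (1) and (2).

By (1), the checked generators of $C(\widetilde K)$ span a subcomplex isomorphic to $(C(K),\partial^e)$. By (2), a word of $\partial\hat c$ can contribute to $\partial^{\tilde e}\hat c$ only if its mixed letter is hatted. So the hatted generators span a complementary subcomplex, and $(C(\widetilde K),\partial^{\tilde e})$ is not acyclic.
\end{proof}

\section{Positive isotopies and stable unlinking}

\subsection{Iterating a loop}

We need to run a loop many times, so we first smooth it at its base point in the standard way.

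\begin{Lem}\label{lem:smooth}
Suppose that $\Lambda$ lies in a positive loop in $M\setminus\Lambda'$. Then there is a smooth Legendrian isotopy $\Lambda^s$, $s\in\R$, with $\Lambda^0=\Lambda$, which stays in a compact subset of $M\setminus\Lambda'$ and satisfies $H\ge m$ for a constant $m>0$.
\end{Lem}

\begin{proof}
Base the loop at $\Lambda$ and extend it periodically as a family of submanifolds. Take a standard neighbourhood of $\Lambda$ disjoint from $\Lambda'$. For $s$ near $0$ the family has the form $j^1f(s,\cdot)$, where $f(0,\cdot)=0$, and $f$ is smooth with $\partial_sf>0$ on each of $\{s\le0\}$ and $\{s\ge0\}$.

Let $f_\delta$ be a mollification of $f$ in the variable $s$, and put $r:=f_\delta-f_\delta(0,\cdot)-f$. As $\delta\to0$, the function $r$ and its derivatives along $\Lambda$ tend uniformly to zero. Fix a cut-off function $\chi(s)\in[0,1]$ with small support, equal to $1$ near $0$. The function $f+\chi r$ is smooth, vanishes at $s=0$, and has $s$-derivative
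\[(1-\chi)\,\partial_sf+\chi\,\partial_sf_\delta+\chi'r.\]
This is positive when $\delta$ is small.

Using $f+\chi r$ near each integer, we obtain a smooth, positive and periodic family of Legendrians in $M\setminus\Lambda'$. Parametrise it smoothly by $\Lambda$. As a function on the submanifold $\Lambda^s$, the Hamiltonian does not depend on the parametrisation. It is therefore periodic, and has a positive minimum.
\end{proof}

\subsection{The proof of Theorem \ref{thm:unlink}}\label{sec:unlink}

Take $\Lambda^s$ and $m$ from Lemma \ref{lem:smooth}. Let $S>0$ be so large that every $T_{-S}(\Lambda^s)$ lies in $\{z<\min_{\Lambda'}z\}$. Then
\begin{equation}\label{eq:avoid}
\Lambda^s\cap\Lambda'=\emptyset=T_{-S}(\Lambda^s)\cap\Lambda'\qquad\text{for all }s\in\R.
\end{equation}

For smooth functions $g,h\colon S^1\to\R$, let $\Sigma(g,h)$ be the suspension of the family $x\mapsto T_{-h(x)}\circ\Lambda^{g(x)}$. Its $y$-coordinate is
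\begin{equation}\label{eq:y}
y(q,x)=g'(x)\,H(g(x),q)-h'(x).
\end{equation}
We claim that $\Sigma(g,h)$ is disjoint from $\Lambda'\times0_{S^1}$ provided that, at every $x\in S^1$,
\begin{equation}\label{eq:good}
h(x)\in\{0,S\}\qquad\text{or}\qquad m\,g'(x)>|h'(x)|.
\end{equation}
Indeed, in the first case the $M$-coordinate avoids $\Lambda'$ by \eqref{eq:avoid}, and in the second case $y>0$ by \eqref{eq:y}.

We have $\Sigma(0,0)=\Lambda\times0_{S^1}$ and $\Sigma(0,S)=T_{-S}(\Lambda)\times0_{S^1}$. It therefore suffices to join $(0,0)$ to $(0,S)$ through pairs that satisfy \eqref{eq:good}.

Choose disjoint closed arcs $A_0,A_1\subset S^1$ of positive length, and a smooth function $\rho\colon S^1\to[0,1]$ with $\rho=0$ on $A_0$ and $\rho=1$ on $A_1$. Fix $N$ with $mN>S\max|\rho'|$. For $i=0,1$, choose a smooth function $g_i\colon S^1\to\R$ with
\[g_i'=N\quad\text{on }S^1\setminus A_i.\]
Such a function exists because it is free to decrease inside $A_i$. Now follow the five straight segments
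\[
(0,0)\to(g_0,0)\to(g_0,S\rho)\to(g_1,S\rho)\to(g_1,S)\to(0,S).
\]
Along all of them $|h'|<mN$, so \eqref{eq:good} holds wherever $g'=N$. We check the segments in turn.
\begin{itemize}
\item On the first, $h=0$ everywhere.
\item On the second, $h=0$ on $A_0$, and $g'=N$ elsewhere.
\item On the third, $h=0$ on $A_0$ and $h=S$ on $A_1$. Elsewhere $g_0'=g_1'=N$, and hence $g'=N$.
\item On the fourth, $h=S$ on $A_1$, and $g'=N$ elsewhere.
\item On the fifth, $h=S$ everywhere.
\end{itemize}
So \eqref{eq:good} holds throughout. After a reparametrisation that makes the path smooth, the suspensions form the required isotopy. \qed

\begin{Rem}
The same construction works in any contact manifold with a complete Reeb flow $T_a$, for any $S>0$ such that \eqref{eq:avoid} holds.
\end{Rem}

\subsection{The proof of Theorem \ref{thm:main}}

By hypothesis $(\Lambda,\Lambda')$ is essential. Suppose that $\Lambda$ lies in a positive loop in $M\setminus\Lambda'$. By Corollary \ref{cor:product} and Theorems \ref{thm:unlink} and \ref{thm:inv}, the link
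\[\bigl(T_{-S}(\Lambda)\times0_{S^1},\ \Lambda'\times0_{S^1}\bigr)\]
is essential for all large $S$. But for large $S$ the $z$-coordinate is everywhere smaller on the first component than on the second, and this persists under a small perturbation. Since $z$ increases along Reeb chords, no chord goes from the second component to the first. The linearised complex is thus zero for every pair of augmentations, which is a contradiction.

Now assume that $\min_\Lambda z>\max_{\Lambda'}z$, and that $\Lambda$ lies in a positive loop in $M$. The pairs $(\Lambda,T_{-a}(\Lambda'))$, $a\ge0$, form a Legendrian isotopy of links, so they are all essential. For large $a$ the loop avoids $T_{-a}(\Lambda')$, and this contradicts the first part. \qed

\appendix
\section{The product formula for links}\label{app}

We prove Theorem \ref{thm:product}. The strategy of combining a holomorphic projection with a symmetry is that of \cite{DG}, although our perturbation is different. Transversality, the dimension formula and Gromov compactness are taken from \cite[Proposition 2.3]{EES} and its proof. As there, we take the sheets of $K$ to be real analytic near the double points of its Lagrangian projection.

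\emph{Step 1: the perturbation.} Choose $f\colon K\to[0,1]$ equal to $1$ near the upper endpoints of the chords and to $0$ near the lower ones. Let $K_u$ be the graph $j^1(uf)$ in a strict standard neighbourhood of $K$. Fix $\eta>0$ small. For $0\le u\le2\eta$, the Lagrangian projections of $K_u$ and $K$ have the same double points and coincide near them. Choose $J$ on $P$ regular for both $K$ and $K_{2\eta}$.

Let $\widetilde K$ be the suspension of $x\mapsto K_{\eta(1-\cos x)}$, on which $y=\eta f\sin x$. Its chords are the copies $\check c$ over $x=0$ and $\hat c$ over $x=\pi$ of the chords $c$ of $K$. Near each of them, the lower sheet projects to the curve $y=0$ in $T^*S^1$, and the upper sheet to $y=\eta\sin x$. In particular the chords are transverse. The difference in height of the two sheets has a minimum at $x=0$ and a maximum at $x=\pi$, so $|\check c|=|c|$ and $|\hat c|=|c|+1$.

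The two curves bound two open lenses $R_+,R_-\subset T^*S^1$, and $\widetilde K$ projects into the closure $R$ of their union. The involution $\sigma(x,y)=(-x,-y)$ preserves $\widetilde K$, fixes its chords and exchanges the lenses.

\emph{Step 2: the discs.} Let $j$ be the complex structure with coordinate $x+iy$. Consider a compatible $\widetilde J$ that equals $J\oplus j$ outside a compact subset of $P\times(R_+\cup R_-)$. Write a $\widetilde J$-holomorphic disc with one positive puncture as $(v,w)$, where $w$ takes values in $T^*S^1$.

Suppose that $w$ is not constant. It is then open at each interior point whose image lies outside $R_+\cup R_-$. Its boundary values lie in $R$, and both components of the complement of $R$ are unbounded. Hence $w$ takes values in $R$, and maps the interior of the disc into one of the open lenses.

Near a puncture, $w$ is holomorphic and sends the two boundary arcs into the two edges of that lens. By Hopf's lemma it follows the boundary orientation of the lens. This orientation passes from the lower sheet to the upper one at $x=\pi$, and from the upper to the lower at $x=0$. So the punctures over $x=\pi$ are positive, and those over $x=0$ are negative. Every disc is therefore of one of three types.
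\begin{enumerate}
\item[(A)] $w\equiv(0,0)$, and $v$ is a $J$-disc for $K$. All punctures are checked, and the formal dimension is that of $v$.
\item[(B)] $w\equiv(\pi,0)$, and $v$ is a $J$-disc for $K_{2\eta}$. All punctures are hatted. If $k$ of them are negative, the formal dimension is that of $v$ plus $1-k$, and so is at least $1-k$.
\item[(C)] The interior lies over one open lens. The positive puncture is hatted, and all negative punctures are checked.
\end{enumerate}

\emph{Step 3: regularity.} Each $J$-disc $v$ for $K$ gives one disc of type (A). Its linearised operator is the direct sum of that of $v$ and a scalar $\overline\partial$-operator of index zero. An element $\xi$ of the kernel of the latter is a holomorphic function that vanishes at the punctures and satisfies $\operatorname{Im}\xi=\eta f\operatorname{Re}\xi$ on the boundary. The argument of Step 2 applies to $\xi$, with the lenses replaced by the two narrow sectors between the lines $y=0$ and $y=\eta x$. It shows that all punctures would be negative if $\xi\ne0$. Hence $\xi=0$, and discs of type (A) are regular.

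Since discs with one positive puncture are made regular by varying the almost complex structure near their interior points, a generic choice of $\widetilde J$ in $P\times R_+$ achieves regularity for type (C) over $R_+$. Define $\widetilde J$ in $P\times R_-$ so that it is $\sigma$-invariant. Then all discs of type (C) are regular, and $\sigma$ pairs them off without changing their punctures.

\emph{Step 4: the count.} Discs of type (B) need not be regular, so a last small perturbation of $\widetilde J$ is needed to define $\partial$. By Gromov compactness and the implicit function theorem, it does not change a count in formal dimension zero if all the corresponding broken or unbroken $\widetilde J$-discs are in fact unbroken and regular. Recall that the formal dimension of a broken disc is the sum of those of its components plus the number of nodes.

If the positive puncture is $\check c$, then every component is of type (A). In dimension zero there is thus just one component. These discs correspond bijectively to those defining $\partial c$, which proves (1).

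Suppose that the positive puncture is $\hat c$ and that all negative punctures are checked. The $k$ negative punctures of any component of type (B) must then be nodes. Together with these nodes, such a component contributes at least $(1-k)+k=1$ to the dimension. Every other node contributes $1$, and every other component contributes at least $0$. In dimension zero we therefore have a single disc, of type (C). These discs come in pairs, so their count vanishes in $\Z_2$. This proves (2). \qed

\end{document}
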